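\documentclass{elsarticle}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\cost}{cost}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}[1]{\langle #1\rangle}

\begin{document}

\title{Rounded potentials and the exact exponential complexity of the rank of a divisor on a graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Computing the Baker--Norine rank of a divisor is NP-hard. We determine how much time it takes, up to a constant factor in the exponent, assuming the Exponential Time Hypothesis. The answer is $2^{\Theta(n)}$ for simple graphs with $n$ vertices, $2^{\Theta(n\log n)}$ for graphs with multiple edges, and $m^{\Theta(n)}$ for metric graphs with $n$ vertices and integer edge lengths of sum $m$.

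Manjunath asked for a single exponential algorithm. We give one for simple graphs and show that, under this hypothesis, none exists in general. The lower bounds come from expressing interval constraints on a rounded Laplacian by the rank of one divisor.
\end{abstract}

\maketitle

\section{Introduction}

Baker and Norine \cite{BN} attached to each divisor on a finite graph an integer, its \emph{rank}, and proved a Riemann--Roch theorem for it. By the specialization lemma \cite{Baker}, this integer bounds the dimension of linear series on the algebraic curves that degenerate to the graph. To use the bound, one has to evaluate it.

A question attributed to H.~Lenstra asks whether this can be done efficiently. Kiss and T\'othm\'er\'esz \cite{KT} proved that the problem is NP-hard on simple graphs, and hence on multigraphs and on tropical curves. This leaves open how much time is needed, and whether the three settings are equally difficult. The best known general algorithm, due to Manjunath \cite{Man}, takes $2^{O(n\log n)}$ times a polynomial on a multigraph with $n$ vertices. In Section 3.2 of the same paper he raises the problem of replacing this factor by $2^{O(n)}$.

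We recall what else is known. Hladk\'y, Kr\'al' and Norine \cite{HKN} showed that the rank is computable on metric graphs, and Luo \cite{Luo} showed that only the vertices need to be tested. Nonnegativity of the rank can be decided in time polynomial in the number of edges \cite{BS}, and the rank on complete graphs can be found in polynomial time \cite{CL}. B\'erczi, Hoang and T\'othm\'er\'esz \cite{BHT} proved that the rank is hard to approximate. We know of no earlier lower bound that matches an algorithm.

In this paper we find the order of the exponent in all three settings, and it is different in each. The lower bounds assume the Exponential Time Hypothesis (ETH).
\begin{center}
\begin{tabular}{lll}
\hline
 & time & upper bound\\
\hline
simple graphs & $2^{\Theta(n)}$ & this paper\\
multigraphs & $2^{\Theta(n\log n)}$ & \cite{Man}\\
metric graphs of total length $m$ & $m^{\Theta(n)}$ & follows from \cite{Luo,BS}\\
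\hline
\end{tabular}
\end{center}
So Manjunath's problem has a positive answer for simple graphs and a negative one in general. Moreover, the problem is fixed-parameter tractable in the number of vertices for graphs, but not for tropical curves. The middle line is perhaps the least expected. The rank is a minimum over an ordering of the vertices and a lattice vector. The best ordering for a given vector can be found in time $2^n$ times a polynomial. Finding the best vector for a given ordering is an integer program, which needs only a factor $(\log n)^{O(n)}$ with randomization \cite{RR}. The difficulty lies in choosing the two together.

Our method is to merge the ordering and the vector into one real potential $f$. The rank then measures the $\ell_1$-distance from a given vector to the range of a rounded Laplacian $f\mapsto\Delta f$. By doubling every vertex, we turn this distance into a test of whether $\Delta f$ can lie in prescribed intervals. The fractional part of $f(v)$ can store about $\log n$ bits in a multigraph and about $\log m$ bits in a metric graph, and the intervals can check linear equations in these bits. For the algorithm, we use chip-firing to confine the search to a box, and we count the relevant divisors in the box by spanning trees.

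Two limitations should be stated. For multigraphs with only polynomially many edges we exclude a single exponential algorithm, but we do not find the exact exponent. Also, our results concern only the computation of the rank. They do not settle the existence of divisors of large rank, which is the subject of Baker's Brill--Noether conjecture \cite{Baker}.

\section{Preliminaries}

\subsection{Basic notations}

A \emph{graph} is connected, has at least two vertices and no loops, and may have multiple edges. We write $V$ for its vertex set, $n=|V|$, $m$ for the number of edges, and $g=m-n+1$. The number of edges between $v$ and $w$ is $d(v,w)$, the degree of $v$ is $d(v)$, and the number of distinct neighbors of $v$ is $\delta(v)$. The Laplacian is given by
$$(Lz)(v)=\sum_w d(v,w)\bigl(z(v)-z(w)\bigr).$$
For $x\in\R^V$ let $\deg x$ be the sum of the coordinates, and $\deg^+x$ the sum of the positive ones. Inequalities between vectors are coordinatewise, and $\mathbf 1_v$ is the characteristic vector of $v$.

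Multiplicities and divisors are written in binary, and $\poly$ denotes a polynomial in the size of the input. Logarithms have base $2$.

\subsection{Riemann--Roch theory on graphs}

A \emph{divisor} is a vector $D\in\Z^V$. It is \emph{effective} if $D\ge0$, and $D\sim D'$ means that $D-D'\in L\Z^V$. The number $\rank(D)+1$ is the least degree of an effective $E$ such that $D-E$ is not equivalent to an effective divisor. Let $K(v)=d(v)-2$. For an ordering $\pi$ of $V$, let $\nu_\pi(v)+1$ be the number of edges joining $v$ to earlier vertices.

\begin{thm}[{\cite[Theorem 1.12, Lemma 2.7, Theorem 3.3]{BN}}]\label{thm:BN}
Every divisor $D$ satisfies $\rank(D)-\rank(K-D)=\deg D-g+1$ and
$$\rank(D)+1=\min_{D'\sim D}\ \min_\pi\ \deg^+(D'-\nu_\pi).$$
\end{thm}

In particular, the rank is $-1$ if $\deg D<0$, and it is $\deg D-g$ if $\deg D>2g-2$. Adding an effective divisor does not decrease the rank, so
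\begin{equation}\label{eq:small}
\rank(D)+1\le g\qquad\text{if }\deg D\le 2g-2.
\end{equation}

\emph{Firing} $v$ replaces $D$ by $D-L\mathbf 1_v$. Bj\"orner, Lov\'asz and Shor \cite{BLS} proved that the chip-firing game terminates if it has fewer than $m$ chips; see also \cite[Theorem 3.1]{KT}. We use this in the following form.

\begin{thm}[\cite{BLS}]\label{thm:BLS}
An effective divisor of degree less than $m$ is equivalent to a divisor $E$ with $0\le E\le d-1$.
\end{thm}

By a \emph{metric graph with $n$ vertices and length $m$} we mean a graph with $n$ vertices whose edges have positive integer lengths of sum $m$. We consider divisors supported on its integer points. These points are the vertices of a graph with $m$ edges, the \emph{unit subdivision}.

\begin{thm}[\cite{HKN,Luo}]\label{thm:metric}
The rank of a divisor on a metric graph equals its rank on the unit subdivision. To compute it, it suffices to subtract divisors $E$ supported on the $n$ original vertices. The rank on a graph does not change if every edge is subdivided once.
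\end{thm}

\subsection{Rounded potentials}

For $x\in\R\setminus\Z$ let $\rd{x}=\lfloor x\rfloor+\frac12$. This function is odd and nondecreasing, and $|\rd x-x|<\frac12$. A \emph{potential} is a function $f\colon V\to\R$ such that $f(u)-f(v)\notin\Z$ whenever $u\ne v$.

\begin{definition}
A \emph{network of period $\ell\in\Z_{>0}$} is a graph in which every edge $e$ has a direction and a \emph{threshold} $\theta_e\in\{0,\dots,\ell-1\}$. A potential $f$ sends the \emph{flow}
$$\Bigl\langle\frac{f(u)-f(v)-\theta_e}{\ell}\Bigr\rangle$$
along the edge $e=(u,v)$. Let $\Delta f(v)$ be the flow out of $v$ minus the flow into $v$. For $b\in(\frac12\Z)^V$ put
$$\cost(b)=\min_f\|b-\Delta f\|_1.$$
\end{definition}

Note that $\deg\Delta f=0$. The contribution to $\Delta f(v)$ of an edge between $v$ and $w$ is a nondecreasing function of $f(v)-f(w)$. The direction of an edge with threshold $0$ is irrelevant, so a graph is the same as a network of period $1$.

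The next lemma restates Theorem \ref{thm:BN}. It is a discrete form of the description of non-special divisors through the theta function in \cite{MZ}.

\begin{lemma}\label{lem:cost}
Let $D$ be a divisor on a graph and let $b=D-K/2$. Then $2(\rank(D)+1)=\deg b+\cost(b)$.
\end{lemma}

\begin{proof}
Given $f$, let $z=\lfloor f\rfloor$, and let $\pi$ order the vertices by increasing fractional part of $f$. Every pair $(z,\pi)$ arises in this way. We have $\rd{f(v)-f(w)}=z(v)-z(w)\pm\frac12$, with the plus sign exactly when $w$ precedes $v$. Hence $\Delta f=Lz+\nu_\pi-K/2$, that is, $b-\Delta f=D-Lz-\nu_\pi$. Now apply Theorem \ref{thm:BN} and the identity $2\deg^+x=\deg x+\|x\|_1$.
\end{proof}

\subsection{The Exponential Time Hypothesis}

ETH asserts that for some $c>0$, 3-SAT with $N$ variables cannot be solved in time $O(2^{cN})$. By the sparsification lemma \cite{IPZ}, we may let $N$ count the variables and clauses together.

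A \emph{binary system of size $N$} consists of a matrix $M\in\{0,1\}^{N\times N}$ with at most five ones in each row, and a vector $t\in\{0,\dots,5\}^N$. It is \emph{solvable} if $Mx=t$ for some $x\in\{0,1\}^N$.

\begin{prop}\label{prop:ETH}
Under ETH there is $c_0>0$ such that solvability of binary systems cannot be decided in time $O(2^{c_0N})$.
\end{prop}

\begin{proof}
Given a 3-CNF formula, take an unknown for each literal and the equation $x+\bar x=1$ for each variable. For each clause, require that the sum of its literals and of two new unknowns be $3$. Pad the matrix with zeros to make it square.
\end{proof}

\subsection{Complexity results}

We can now state our results. The lower bounds remain valid if the running time is multiplied by $m^{O(1)}\poly$, so they do not depend on how multiple edges are encoded.

\begin{thm}\label{thm:simple}
\leavevmode
\begin{enumerate}
\item[(a)] The rank of a divisor on a graph can be computed deterministically in time $112^n\prod_v\frac{d(v)}{\delta(v)}\cdot\poly$. For simple graphs this is $112^n\poly$.
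\item[(b)] Under ETH, it cannot be computed in time $2^{o(n)}$, even on simple graphs with $m\le2n$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:multi}
Assume ETH.
\begin{enumerate}
\item[(a)] For every $\varepsilon>0$, the rank cannot be computed in time $2^{o(n\log n)}$, even on graphs with $m\le2^{n^\varepsilon}$.
\item[(b)] There is a constant $C$ such that the rank cannot be computed in time $2^{o(n\log\log n)}$, even on graphs with $m\le n^C$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:trop}
\leavevmode
\begin{enumerate}
\item[(a)] On a metric graph with $n$ vertices and length $m$, the rank can be computed in time $m^{n+O(1)}\poly$.
\item[(b)] Under ETH there is $c>0$ such that, for every sufficiently large fixed $n$, the rank on metric graphs with at most $n$ vertices cannot be computed in time $O(m^{cn})$. This holds even if all edges have the same length.
\end{enumerate}
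\end{thm}

The lower bounds are proved in Section \ref{sec:lower}, using the reduction of Section \ref{sec:box}. The algorithms are in Section \ref{sec:alg}.

\section{Interval constraints are expressed by the rank}\label{sec:box}

\begin{definition}
A \emph{box problem} is a network together with an interval $I_v=[\alpha_v,\beta_v]$ for each vertex, where $\alpha_v\le\beta_v$ lie in $\frac12\Z$. Its \emph{width} is $\sum_v(\beta_v-\alpha_v)$. A \emph{solution} is a potential $f$ with $\Delta f(v)\in I_v$ for all $v$.
\end{definition}

The aim of this section is the following reduction.

\begin{thm}\label{thm:box}
Consider a box problem with $n$ vertices, $m$ edges, period $\ell$ and width $\omega$. There is a graph $G_0$ with $2n$ vertices and $4m+2\omega$ edges, and a divisor $D$ on the graph $G$ obtained from $G_0$ by replacing each edge with a path of $\ell$ edges, such that
$$\rank(D)+1\ge2\sum_v\beta_v,$$
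with equality if and only if the box problem has a solution. The pair $(G,D)$ can be constructed in time polynomial in $m$, $\ell$, $\omega$ and the bit size of the intervals.
\end{thm}

We first show that a threshold can be replaced by a chip inside an edge.

\begin{lemma}\label{lem:subdiv}
Let $\mathcal N$ be a network of period $\ell$, and suppose that $b(v)+d(v)/2\in\Z$ for all $v$. Let $G$ be obtained by replacing each edge of $\mathcal N$ with a path of $\ell$ edges. Then there is an explicit divisor $D$ on $G$ with
$$2(\rank(D)+1)=\deg b+\cost_{\mathcal N}(b).$$
\end{lemma}

\begin{proof}
Extend $b$ by zero to $G$. For each edge $e=(u,v)$, with path $u=x_0,x_1,\dots,x_\ell=v$, add $\mathbf 1_{x_{\ell-\theta_e}}-\mathbf 1_v$. Call the result $b'$, and put $D=b'+K_G/2$. Then $D$ is integral and $\deg b'=\deg b$. By Lemma \ref{lem:cost}, it remains to prove that $\cost_G(b')=\cost_{\mathcal N}(b)$.

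Let $f$ be a potential on $G$. On the path of $e$, let $\chi_i=1$ if $i>\ell-\theta_e$ and $\chi_i=0$ otherwise, and put
$$\psi_i=\rd{f(x_{i-1})-f(x_i)}-\chi_i\qquad(1\le i\le\ell).$$
At an inner vertex $x_i$, the value of $b'-\Delta f$ is $\psi_i-\psi_{i+1}$. At an original vertex $v$, it is $b(v)$, minus $\psi_1$ for each edge leaving $v$, plus $\psi_\ell$ for each edge entering $v$.

The number $y=(f(u)-f(v)-\theta_e)/\ell$ differs from the mean of the $\psi_i$ by less than $\frac12$. So $\rd y$ lies between the smallest and the largest $\psi_i$, and therefore
$$|\psi_1-\rd y|+|\psi_\ell-\rd y|\le\sum_{i=1}^{\ell-1}|\psi_i-\psi_{i+1}|.$$
Hence replacing every $\psi_i$ by $\rd y$, on every path, does not increase the norm. The new norm is $\|b-\Delta f\|_1$ computed in $\mathcal N$. Thus $\cost_G(b')\ge\cost_{\mathcal N}(b)$.

Conversely, extend a potential on $\mathcal N$ by setting $f(x_{i-1})-f(x_i)=y+\chi_i$. Then $\psi_i=\rd y$ for all $i$. A small perturbation of the values at the inner vertices gives a potential on $G$ with the same flows. This proves the opposite inequality.
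\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:box}]
We define a network $\mathcal N'$ of period $\ell$. Replace each vertex $v$ by two twins $v^+$ and $v^-$. Replace each edge $(u,v)$ by the four edges $(u^\pm,v^\pm)$, all with the threshold of $(u,v)$. Join $v^+$ to $v^-$ by $\mu_v=2(\beta_v-\alpha_v)$ edges of threshold $0$. Let $G_0$ be the underlying graph, and put
$$b(v^+)=b(v^-)=b_v:=\alpha_v+\beta_v.$$
The twins have degree $2d(v)+\mu_v$, and $b_v+d(v)+\mu_v/2=2\beta_v+d(v)$ is an integer. So Lemma \ref{lem:subdiv} applies. Since $\deg b+\sum_v\mu_v=4\sum_v\beta_v$, it is enough to show that $\cost_{\mathcal N'}(b)\ge\sum_v\mu_v$, with equality exactly when the box problem has a solution.

Let $f'$ be a potential on $\mathcal N'$. The construction is symmetric in each pair of twins, so we may assume that $f'(v^+)>f'(v^-)$ for all $v$. Let $Y$ be the total flow from $v^+$ to $v^-$, and let $X^\pm$ be the contribution of the other edges to $\Delta f'(v^\pm)$. Then $Y\ge\mu_v/2$. The other edges at $v^+$ and at $v^-$ come in pairs with the same second endpoint, direction and threshold. In each pair the edge at $v^+$ contributes at least as much as the edge at $v^-$. Consequently $X^+\ge X^-$, and the two twins contribute
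\begin{equation}\label{eq:twin}
|b_v-X^+-Y|+|b_v-X^-+Y|\ \ge\ 2Y+X^+-X^-\ \ge\ \mu_v
\end{equation}
to $\|b-\Delta f'\|_1$. This proves the inequality. The left side of \eqref{eq:twin} equals $\mu_v$ if and only if
\begin{equation}\label{eq:equal}
Y=\mu_v/2,\qquad X^+=X^-,\qquad |X^+-b_v|\le\mu_v/2.
\end{equation}

Suppose that \eqref{eq:equal} holds for all $v$. Then the two edges of every pair contribute equally, so the four copies of each original edge carry the same flow. For $f(v)=f'(v^+)$ we get $X^+=2\Delta f(v)$. The last condition in \eqref{eq:equal} now says that $\Delta f(v)\in I_v$.

Conversely, if $f$ is a solution, then $f'(v^\pm)=f(v)\pm\eta$ satisfies \eqref{eq:equal} for small $\eta>0$.
\end{proof}

For multigraphs we also need to hold some vertices in place. Let $Z\subseteq V$ be linearly ordered. A potential \emph{respects} $Z$ if $0<f(x)-f(y)<1$ whenever $x,y\in Z$ and $y$ precedes $x$.

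\begin{lemma}\label{lem:pin}
Consider a box problem of period $1$ with $m$ edges, and an ordered set $Z\subseteq V$. Let $H$ be an integer larger than $m+\sum_v\max(|\alpha_v|,|\beta_v|)$. By adding $H$ edges between every two vertices of $Z$ and translating the intervals, we can obtain a box problem whose solutions are exactly the original solutions that respect $Z$.
\end{lemma}

\begin{proof}
Fix a potential $f_0$ with values in $(0,1)$ that respects $Z$. Translate $I_v$ by the contribution of the new edges at $v$ under $f_0$. A potential respecting $Z$ has the same flows on the new edges as $f_0$, so it solves the new problem if and only if it solves the old one. It remains to see that every solution $f$ of the new problem respects $Z$.

Let $\Delta'$ refer to the enlarged graph. We have $\Delta'f(v)-\Delta'f_0(v)\in I_v-\Delta f_0(v)$ and $|\Delta f_0(v)|\le d(v)/2$. Hence $\|\Delta'f-\Delta'f_0\|_1<H$.

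If $f$ does not respect $Z$, then there are $x,y\in Z$ with $\rd{f(x)-f(y)}\ge\rd{f_0(x)-f_0(y)}+1$. Put $h=f-f_0$ and $S=\{v:h(v)\ge h(x)\}$. Then $y\notin S$. Every edge between $S$ and its complement carries at least as much flow out of $S$ under $f$ as under $f_0$. Each of the $H$ new edges between $x$ and $y$ carries at least one unit more. So the sum of $\Delta'f-\Delta'f_0$ over $S$ is at least $H$, a contradiction.
\end{proof}

\section{The rank is hard in three different ways}\label{sec:lower}

Throughout this section, $Mx=t$ is a binary system of size $N$.

\subsection{Simple graphs}

\begin{proof}[Proof of Theorem \ref{thm:simple}(b)]
We build a box problem of period $1$. Start with a vertex $o$ and vertices $v_1,\dots,v_N$, and normalize potentials by $f(o)=0$.

Let $S$ be a set of at most five of the $v_i$, let $P>5$ be an integer, and let $[\alpha,\beta]$ be an interval with integer ends. The \emph{check} $(S,P,[\alpha,\beta])$ is a new vertex $w$, joined to each vertex of $S$ by one edge and to $o$ by $P-|S|$ edges, with
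$$I_w=[P/2-\beta-6,\ P/2-\alpha+6].$$
Write $f(S)=\sum_{v\in S}f(v)$ and $z=\lfloor f(w)\rfloor$. Each $\rd{f(w)-f(v)}$ is within $1$ of $z+\frac12-f(v)$, so
$$\Delta f(w)=Pz+P/2-f(S)+\eta,\qquad|\eta|\le5.$$
Thus if $\Delta f(w)\in I_w$, then $f(S)$ is within $11$ of $[\alpha,\beta]+P\Z$. If $f(S)$ is within $1$ of $[\alpha,\beta]+Pz$, then $\Delta f(w)\in I_w$ for every choice of $f(w)\in(z,z+1)$.

For each $i$ we add the checks $(\{v_i\},100,[0,0])$ and $(\{v_i\},600,[0,100])$. For each row $j$ we add the check $(S_j,600,[100t_j,100t_j])$, where $S_j=\{v_i:M_{ji}=1\}$. Finally, for $v\in\{o,v_1,\dots,v_N\}$ we put $I_v=[-102d(v),102d(v)]$.

If $Mx=t$, choose $f(v_i)\in(100x_i,100x_i+\frac15)$. Every check can then be satisfied with $z\in\{0,1\}$. All values of $f$ lie in $[0,101]$, so the remaining constraints hold too.

Conversely, let $f$ be a solution. The first checks give integers $y_i$ with $|f(v_i)-100y_i|\le11$. The second checks give $y_i\equiv x_i\pmod 6$ for some $x_i\in\{0,1\}$. By the row checks, $100(My)_j$ is within $66$ of $100t_j+600\Z$. So $Mx\equiv t\pmod6$. Both sides have entries in $\{0,\dots,5\}$, hence $Mx=t$.

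The box problem has $O(N)$ edges and width $O(N)$, so Theorem \ref{thm:box} gives a graph with $O(N)$ edges. Subdividing each edge once makes it simple with $m\le2n$ and preserves the rank. Proposition \ref{prop:ETH} completes the proof.
\end{proof}

\subsection{Staircases}

For the other two bounds we group the unknowns and pack the equations into digits. Both devices are standard for lower bounds of this kind \cite{LMS,PW}. The linear term in the functions below has two purposes: it makes them increasing, and it forces different equations to read the same values.

\begin{lemma}\label{lem:stair}
Let $k,p\ge1$, $q=2^{\lceil N/k\rceil}$ and $W=6^{\lceil N/p\rceil}$. In time polynomial in $N,k,p,q$ we can find integers $T_j\in[0,W)$ and functions $A_{ij}\colon\Z\to\Z$, for $0\le i\le k$ and $1\le j\le p$, with the following properties.
\begin{enumerate}
\item[(a)] $A_{ij}(s)=a_{ij}(s)+sW$, where $a_{ij}$ has period $q$ and values in $[0,W)$.
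\item[(b)] If the system is solvable, then there are integers $s_0,\dots,s_k$ with $|s_i|\le kq$ and $\sum_iA_{ij}(s_i)=T_j$ for all $j$.
\item[(c)] Suppose that integers $s_{ij}$ satisfy $\sum_iA_{ij}(s_{ij})=T_j$ for all $j$, and that the $p$ vectors $(s_{0j},\dots,s_{kj})$ are pairwise comparable. Then the system is solvable.
\end{enumerate}
\end{lemma}

\begin{proof}
Split the unknowns into groups $1,\dots,k$ of size at most $\lceil N/k\rceil$, and the rows into groups $1,\dots,p$ of size at most $\lceil N/p\rceil$. The binary digits of $s\bmod q$ assign values to the unknowns of any one group, surplus digits being ignored. For $i\ge1$, let the base $6$ digits of $a_{ij}(s)$ be the contributions of group $i$, under this assignment, to the rows of group $j$. Let $a_{0j}=0$, and let the digits of $T_j$ be the corresponding entries of $t$.

Each row has at most five ones, so no carry occurs in a sum $\sum_ia_{ij}(s_i)$. This sum therefore lies in $[0,W)$. It equals $T_j$ exactly when the assignment given by $s_1,\dots,s_k$ satisfies the rows of group $j$.

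For (b), encode a solution by $s_1,\dots,s_k\in[0,q)$ and put $s_0=-s_1-\dots-s_k$. For (c), the $j$th equation forces $\sum_is_{ij}=0$ and $\sum_ia_{ij}(s_{ij})=T_j$. Comparable vectors with equal sums coincide, so one assignment satisfies all the rows.
\end{proof}

Put
$$c_{ij}(s)=A_{ij}(s)-A_{ij}(s-1),\qquad \gamma_{ij}=A_{ij}(-1)+qW/2,\qquad U_j=T_j-\sum_i\gamma_{ij}.$$
These are integers. The function $c_{ij}$ has period $q$, takes values in $[1,2W]$, and has sum $qW$ over a period.

Let $(\rho_s)_{s\in\Z}$ be an increasing sequence of reals with $\rho_{s+q}=\rho_s+1$. Then
\begin{equation}\label{eq:stair}
\sum_{s=0}^{q-1}c_{ij}(s)\rd{x-\rho_s}=A_{ij}(\sigma)-\gamma_{ij}\qquad\text{if }\rho_\sigma<x<\rho_{\sigma+1}.
\end{equation}
Indeed, both sides equal $-qW/2$ when $\sigma=-1$, and both jump by $c_{ij}(s)$ when $x$ passes $\rho_s$.

\subsection{Metric graphs}

\begin{proof}[Proof of Theorem \ref{thm:trop}(b)]
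Apply Lemma \ref{lem:stair} with $p=k$. We define a network of period $q$ on the vertices $v_0,\dots,v_k,w_1,\dots,w_k$. For $0\le s<q$, it has $c_{ij}(s)$ edges from $v_i$ to $w_j$ with threshold $s$. Put
$$I_{w_j}=\{-U_j\},\qquad I_{v_i}=[-R,R],\qquad\text{where }R=(k+2)kqW.$$

For a potential $f$, let $s_{ij}=\lfloor f(v_i)-f(w_j)\rfloor$. By \eqref{eq:stair} with $\rho_s=s/q$, the total flow from $v_i$ to $w_j$ is $A_{ij}(s_{ij})-\gamma_{ij}$. So the constraint at $w_j$ says that $\sum_iA_{ij}(s_{ij})=T_j$. The vectors $(s_{0j},\dots,s_{kj})$ are pairwise comparable, because they decrease as $f(w_j)$ increases. By Lemma \ref{lem:stair}(c), if the box problem has a solution, then the system is solvable.

Conversely, take $s_0,\dots,s_k$ from Lemma \ref{lem:stair}(b). Choose a potential with $f(w_j)\in(0,\frac12)$ and $f(v_i)\in(s_i+\frac12,s_i+1)$. Then $s_{ij}=s_i$, so the constraints at the $w_j$ hold. Each edge carries a flow of absolute value at most $k+2$, and $d(v_i)=kqW$. So the constraints at the $v_i$ hold too.

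Theorems \ref{thm:box} and \ref{thm:metric} now give a divisor whose rank decides the system. It lies on a metric graph with $4k+2$ vertices, in which all edges have length $q$. The total length is
$$m=O(k^3q^2W)=O(k^3\,24^{N/k}).$$

Given $n\ge6$, take $k=\lfloor(n-2)/4\rfloor$, so that $4k+2\le n\le9k$. For this fixed $k$, an algorithm with running time $O(m^{cn})$ would decide the system in time $O(24^{9cN}\,2^{C'N/k})$. Here $C'$ is an absolute constant that accounts for the construction. If $c$ is small and $n$ is large, this contradicts Proposition \ref{prop:ETH}.
\end{proof}

\subsection{Multigraphs}

In a multigraph all thresholds are $0$. We therefore spread each staircase over $q$ vertices $r_{js}$ that are held in a fixed order. Their flows are recorded in the potentials of further vertices $u_{js}$ and added up at $w_j$.

\begin{prop}\label{prop:multi}
Let $k,p,q,W$ be as in Lemma \ref{lem:stair}. In time $(NkpqW)^{O(1)}$ we can construct a graph with $2(k+1+2pq+p)$ vertices and $(kpqW)^{O(1)}$ edges, and a divisor on it whose rank determines whether the system is solvable.
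\end{prop}

\begin{proof}
We define a box problem of period $1$. The vertices are $v_i$, $r_{js}$, $u_{js}$ and $w_j$, for $0\le i\le k$, $1\le j\le p$ and $0\le s<q$. Join $v_i$ to $r_{js}$ by $2q\,c_{ij}(s)$ edges. Join $u_{js}$ to $r_{js}$ and to $w_j$ by one edge each. With $R=100k^2pq^2W$, put
$$I_{r_{js}}=\{\tfrac12\},\qquad I_{w_j}=[2qU_j,\ 2qU_j+2q],\qquad I_{v_i}=I_{u_{js}}=[-R,R].$$
Let $Z$ consist of the $r_{js}$, ordered first by $s$ and then by $j$, followed by the $w_j$. We claim that there is a solution respecting $Z$ if and only if the system is solvable. The proposition then follows from Lemma \ref{lem:pin} and Theorem \ref{thm:box}.

Let $f$ respect $Z$. Put $\rho^j_s=f(r_{js})$ for $0\le s<q$, and extend this by $\rho^j_{s+q}=\rho^j_s+1$. Then
$$\dots<\rho^1_s<\rho^2_s<\dots<\rho^p_s<\rho^1_{s+1}<\cdots.$$
Define $s_{ij}$ by $\rho^j_{s_{ij}}<f(v_i)<\rho^j_{s_{ij}+1}$. For each $i$, this number is nonincreasing in $j$. Let
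$$y_{js}=\sum_ic_{ij}(s)\rd{f(v_i)-f(r_{js})}\in\tfrac12\Z.$$
The constraint at $r_{js}$ is equivalent to
\begin{equation}\label{eq:relay}
\rd{f(r_{js})-f(u_{js})}=2qy_{js}+\tfrac12.
\end{equation}
Suppose that \eqref{eq:relay} holds for all $j$ and $s$. Since $0<f(w_j)-f(r_{js})<1$, the flow from $w_j$ to $u_{js}$ is $2qy_{js}+\frac12$ or $2qy_{js}+\frac32$. Summing over $s$ and using \eqref{eq:stair}, we get
$$\Delta f(w_j)=2qU_j+2q\Bigl(\sum_iA_{ij}(s_{ij})-T_j\Bigr)+\eta_j,\qquad \frac q2\le\eta_j\le\frac{3q}2.$$
The expression in parentheses is an integer. So the constraint at $w_j$ holds if and only if $\sum_iA_{ij}(s_{ij})=T_j$. By Lemma \ref{lem:stair}(c), a solution respecting $Z$ makes the system solvable.

Conversely, take $s_0,\dots,s_k$ from Lemma \ref{lem:stair}(b). Give the vertices of $Z$ increasing values in $(0,1)$, and choose $f(v_i)\in(\rho^p_{s_i},\rho^1_{s_i+1})$. Then $s_{ij}=s_i$ for all $j$. As $2qy_{js}$ is an integer, we can choose $f(u_{js})$ to satisfy \eqref{eq:relay}. All these choices are made in open intervals, so $f$ can be taken to be a potential. The constraints at the $r_{js}$ and the $w_j$ now hold. Finally, $|\rd{f(v_i)-f(r_{js})}|\le k+3$, which gives
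$$|\Delta f(v_i)|\le2pq^2W(k+3)\le R,\qquad|\Delta f(u_{js})|\le8qW(k+1)(k+3)+2\le R.$$
This proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:multi}]
For (a) we may assume that $\varepsilon<1$. Apply Proposition \ref{prop:multi} with
$$k=\Bigl\lceil\frac{4N}{\varepsilon\log N}\Bigr\rceil,\qquad p=\lceil N^{1-\varepsilon/2}\rceil.$$
Then $q\le2N^{\varepsilon/4}$, so $pq=O(N^{1-\varepsilon/4})$ and $n=\Theta(N/\log N)$. Also $\log m=O(N^{\varepsilon/2})$, which is at most $n^\varepsilon$ for large $N$. The construction takes time $2^{o(N)}$, and $n\log n=O(N)$. So an algorithm with running time $2^{o(n\log n)}m^{O(1)}$ would decide the system in time $2^{o(N)}$.

For (b) take $k=\lceil2N/\log\log N\rceil$ and $p=\lceil N/\log N\rceil$. Then $q\le2\sqrt{\log N}$ and $W=O(N^3)$. Hence $n=\Theta(N/\log\log N)$ and $m=n^{O(1)}$. Now $n\log\log n=O(N)$, and we conclude in the same way.
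\end{proof}

\section{Single exponential computability in special cases}\label{sec:alg}

We turn to the algorithms. By Theorem \ref{thm:BN} we may assume throughout that $0\le\deg D\le2g-2$. Consider the boxes
$$B=\{x\in\R^V:-d\le x\le2d\},\qquad B^+=\{x\in\R^V:-2d\le x\le3d\}.$$
We show that an optimal representative of $D$ lies in $B$, that all representatives in $B$ can be found by firing inside $B^+$, and that $B^+$ contains few representatives. Bounding a lattice search by a volume ratio is a familiar idea, see for instance \cite{DPV}. In our case the search is elementary.

\begin{lemma}\label{lem:inbox}
The minimum in Theorem \ref{thm:BN} is attained by some $D'\in B$.
\end{lemma}

\begin{proof}
Take an optimal pair $(D'',\pi)$, and write $D''-\nu_\pi=E-F$, where $E$ and $F$ are effective with disjoint supports. Then $\deg E=\rank(D)+1$. As $\deg\nu_\pi=g-1$, Riemann--Roch gives $\deg F=\rank(K-D)+1$. By \eqref{eq:small}, both degrees are at most $g<m$.

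Theorem \ref{thm:BLS} gives $E'\sim E$ and $F'\sim F$ with $0\le E',F'\le d-1$. The divisor $D'=\nu_\pi+E'-F'$ is equivalent to $D$. It lies in $B$ because $-1\le\nu_\pi\le d-1$. Finally, $\deg^+(D'-\nu_\pi)\le\deg E'=\rank(D)+1$.
\end{proof}

\begin{lemma}\label{lem:connect}
A divisor $D_0\sim D$ in $B$ can be found in polynomial time. Every $D'\sim D$ in $B$ can be reached from $D_0$ by a sequence of firings that stays in $B^+$.
\end{lemma}

\begin{proof}
Note that $-d\le Lx\le d$ whenever $x\in[0,1]^V$. Put $y=\frac{\deg D}{2m}\,d$, so that $0\le y\le d$ and $\deg y=\deg D$. Solve $Lx=D-y$ over the rationals. Then $D_0=D-L\lfloor x\rfloor=y+L(x-\lfloor x\rfloor)$ lies in $B$.

Now write $D'=D_0-Lz$ with an integer vector $z\ge0$. Follow $\lfloor\lambda z\rfloor$ as $\lambda$ grows from $0$ to $1$. When several coordinates jump together, raise them one at a time. This gives a sequence of integer vectors from $0$ to $z$, in which each step adds some $\mathbf 1_v$. Each member $z'$ satisfies $\lambda z-z'\in[0,1]^V$ for some $\lambda\in[0,1]$. Hence
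$$D_0-Lz'=(1-\lambda)D_0+\lambda D'+L(\lambda z-z')\in B^+.\qedhere$$
\end{proof}

Let $\kappa(G)$ be the number of spanning trees. The next inequality is a crude form of an estimate of Kostochka \cite{Kos}. We include a proof, since we need it with no assumption on the minimum degree.

\begin{lemma}\label{lem:trees}
Every graph satisfies $\kappa(G)\ge8^{-n}\prod_v\delta(v)$.
\end{lemma}

\begin{proof}
We may assume that $G$ is simple. Order the vertices uniformly at random, and let $X_v$ be the number of earlier neighbors of $v$. It is uniform on $\{0,\dots,\delta\}$, where $\delta=\delta(v)$. So the expectation of $\log\max(X_v,1)$ is the logarithm of
$$(\delta!)^{1/(\delta+1)}\ge\frac{\delta+1}{e\,(\delta+1)^{1/(\delta+1)}}\ge\frac\delta4.$$
Hence some ordering has $\prod_v\max(X_v,1)\ge4^{-n}\prod_v\delta(v)$.

In this ordering, let each vertex with $X_v\ge1$ choose an edge to an earlier neighbor. The chosen edges form a forest, and different choices give different forests. Each forest extends to a spanning tree, and a spanning tree contains $2^{n-1}$ forests. The bound follows.
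\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:simple}(a)]
We first count the divisors in $B^+$ that are equivalent to $D$. Delete the coordinate of one vertex $o$. This maps the class of $D$ bijectively onto a translate of the lattice generated by the reduced Laplacian $L_o$. By the matrix-tree theorem, the fundamental cell $L_o[0,1)^{n-1}$ has volume $\kappa(G)$. The translates of this cell at the divisors being counted are disjoint and lie in $\prod_{v\ne o}[-3d(v),4d(v)]$. By Lemma \ref{lem:trees}, their number is at most
$$\frac{7^n\prod_vd(v)}{\kappa(G)}\le56^n\prod_v\frac{d(v)}{\delta(v)}.$$

The algorithm starts from $D_0$ and lists, by breadth-first search, all divisors that can be reached by firings inside $B^+$. For each listed $D'$ it minimizes $\deg^+(D'-\nu_\pi)$ over $\pi$ by the usual recursion over subsets \cite{HK}. Put $\Phi(\emptyset)=0$ and
$$\Phi(S)=\min_{v\in S}\Bigl(\Phi(S\setminus\{v\})+\max\Bigl(0,\ D'(v)+1-\sum_{w\in S\setminus\{v\}}d(v,w)\Bigr)\Bigr).$$
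Then $\Phi(V)$ is the required minimum, and it is found in time $2^n\poly$. By Theorem \ref{thm:BN} and Lemmas \ref{lem:inbox} and \ref{lem:connect}, the least value of $\Phi(V)$ over the list is $\rank(D)+1$.
\end{proof}

The remaining algorithms use the fact that equivalence to an effective divisor can be tested in time $m^{O(1)}\poly$ \cite{BS}.

\begin{proof}[Proof of Theorem \ref{thm:trop}(a)]
By \eqref{eq:small} and Theorem \ref{thm:metric}, it suffices to test $D-E$ on the unit subdivision for all effective $E$ of degree at most $g$ supported on the $n$ vertices. There are at most $(g+1)^n\le m^n$ of these.
\end{proof}

We close by observing that the factor $\log n$ in Theorem \ref{thm:multi}(a) is needed only for the exact value of the rank.

\begin{prop}
For $0<\varepsilon\le1$, the number $\rank(D)+1$ can be approximated within a factor $1+\varepsilon$ on any graph in time $(5e/\varepsilon)^n\,m^{O(1)}\poly$.
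\end{prop}

\begin{proof}
For each $h\in\{0,\dots,g\}$ put $\lambda=\max(1,\lfloor\varepsilon h/n\rfloor)$. Test $D-E$ for every effective $E\in\lambda\Z^V$ with $\deg E\le(1+\varepsilon)h$. Since $(1+\varepsilon)h/\lambda\le4n/\varepsilon$, there are at most $\binom{n+\lfloor4n/\varepsilon\rfloor}{n}\le(5e/\varepsilon)^n$ such divisors. Return the least degree of a tested $E$ for which $D-E$ is not equivalent to an effective divisor.

The answer is at least $\rank(D)+1$ by definition. For $h=\rank(D)+1$, round the coordinates of an optimal $E$ up to multiples of $\lambda$. This adds at most $\varepsilon h$ to its degree, and $D-E$ still has no effective representative. So the answer is at most $(1+\varepsilon)h$.
\end{proof}

\end{document}
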